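# Holomorphic curves in SL(2,ℂ)/Γ from one Riemann map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Dumitrescu, Heller and Heller proved that every real, symmetric, rectangular representation compatible with a cocompact lattice $\Gamma\subset \mathrm{SL}(2,\mathbb C)$ yields a holomorphic curve of genus at least two in $\mathrm{SL}(2,\mathbb C)/\Gamma$. We give a short proof of their theorem in full. The curve is given by a closed formula in the conformal map of the disc onto half of an annulus. The proof uses only $2\times2$ matrices, the Riemann mapping theorem and Schwarz reflection.

## 1. Introduction

### Known results

Huckleberry and Winkelmann [HW] and Ghys [Gh] asked whether a compact quotient $\mathrm{SL}(2,\mathbb C)/\Gamma$ can contain a compact holomorphic curve of genus at least two. Ghys observed that it suffices to find an irreducible holomorphic connection, on the trivial bundle over a compact Riemann surface, with monodromy in $\Gamma$; see [CDHL].

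Biswas, Dumitrescu, Heller and Heller answered the question by realizing a class of symmetric representations in this way [BDHH1, Theorem 2.4]. Their proof, surveyed in [BDHHS], is a continuity argument in a moduli space. It uses abelianization, the parabolic Hitchin–Kobayashi correspondence, the effect of grafting on spin structures, the Painlevé VI equation, and Mochizuki's WKB estimates from [BDHH2].

Lin and Marković [LM] have since realized every discrete faithful representation of a closed surface group. They deduce that every compact quotient contains a curve of genus at least two. Their proof uses non-abelian Hodge theory, WKB analysis, the asymptotics of the Hitchin metric and the Morgan–Shalen compactification. Their theorem does not contain that of [BDHH1], in which the curve has a prescribed form and the representation need not be faithful. We do not reprove their theorem.

### The statement

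For $0<\varphi<\pi/2$ put
$$p_1=e^{i\varphi},\qquad p_2=-e^{-i\varphi},\qquad p_3=-e^{i\varphi},\qquad p_4=e^{-i\varphi},$$
$$P=(z-p_1)(z-p_2),\qquad Q=(z-p_3)(z-p_4),\qquad S=\mathbb{CP}^1\setminus\{p_1,\dots,p_4\}.$$
Indices are taken modulo 4. Let $\gamma_j$ be the loop that runs from $0$ along a radius towards $p_j$, circles it anticlockwise, and returns. We compose loops from right to left. For every $\varphi$,
$$\Pi:=\pi_1(S,0)=\langle\gamma_1,\dots,\gamma_4\mid\gamma_4\gamma_3\gamma_2\gamma_1=1\rangle .$$
A superscript $\gamma$ denotes analytic continuation along $\gamma$.

**Definition** ([BDHH1, Definitions 2.1, 2.2]). An irreducible representation $\rho:\Pi\to\mathrm{SL}(2,\mathbb C)$ is *RSR* if the matrices $M_j=\rho(\gamma_j)$ satisfy the following conditions.

* They are real, and $\operatorname{tr}M_1M_2$, $\operatorname{tr}M_2M_3$, $\operatorname{tr}M_1M_3$ are all less than $-2$.
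* They all have eigenvalues $e^{\pm\pi i\theta}$, for one $\theta\in(\frac12,1)$. (In the notation of [BDHH1], $\theta=2\tilde r$.)
* $\operatorname{tr}M_1M_3=\operatorname{tr}M_2M_4$.

Suppose that the $M_j$ have finite order $k$. Put $n=k$ for odd $k$ and $n=k/2$ for even $k$. The *genus* of $\rho$ is $g=n-1$.

Thus $\theta=m/n$ in lowest terms, and $n\ge3$. Consider the compact Riemann surface of genus $g$
$$\Sigma=\Sigma_\varphi:\qquad y^n=P/Q .$$
Let $q_j\in\Sigma$ be the point over $p_j$, and let $\Sigma^\circ=\Sigma\setminus\{q_1,\dots,q_4\}$.

We recall the representation of $\pi_1(\Sigma)$ induced by $\rho$. Let $\sigma:\Pi\to\mathbb Z$ send $\gamma_1,\gamma_2$ to $1$ and $\gamma_3,\gamma_4$ to $-1$, and put $\chi=e^{\pi i\theta\sigma}$. Then $\pi_1(\Sigma^\circ)=K:=\sigma^{-1}(n\mathbb Z)$, and $\chi(K)\subset\{\pm1\}$. The matrix $\chi(\gamma_j)M_j$ has eigenvalues $1$ and $\chi(\gamma_j)^2$, so its $n$-th power is the identity. Hence $(\chi\rho)|_K$ descends to
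$$\widehat\rho:\pi_1(\Sigma)\to\mathrm{SL}(2,\mathbb R).$$
This is the *RL-representation* of [BDHH1]. For odd $k$ the character $\chi|_K$ is trivial. For even $k$ it is the sign twist specified in [BDHH1, Lemma 3.16].

**Theorem.** *Let $\rho$ be an RSR-representation of genus $g$. There are $\varphi\in(0,\pi/2)$ and $\kappa\in\mathbb C^*$ such that*
$$A=\begin{pmatrix}0&\omega\\ \eta&0\end{pmatrix},\qquad \omega=\frac{y^m\,dz}{P},\qquad \eta=\kappa\,\frac{y^{-m}\,dz}{Q}\tag{1}$$
*is holomorphic on $\Sigma_\varphi$ and $d+A$ has monodromy $\widehat\rho$. That is, there is a holomorphic map $\Psi$ from the universal cover of $\Sigma_\varphi$ to $\mathrm{SL}(2,\mathbb C)$ with*
$$d\Psi=-A\Psi,\qquad \Psi^\gamma=\Psi\,\widehat\rho(\gamma).$$
*If a cocompact lattice $\Gamma$ contains the image of $\widehat\rho$, then $\Psi$ descends to a holomorphic map $f:\Sigma_\varphi\to\mathrm{SL}(2,\mathbb C)/\Gamma$ which does not factor through a complex torus.*

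### What is new

The Theorem contains the Main Theorem of [BDHH1], under the same hypotheses. Our contribution is its direct proof in Section 2, including the formula (6) for $\Psi^{-1}$. The proof involves no deformation and no estimate, and it uses no result from the papers above.

The idea is as follows. The $M_j$ are products of reflections in four circles. These circles bound a half annulus whose four angles add up to $2\pi$, so that they are also the angles of a Euclidean trapezoid. Let $w$ be the Riemann map onto the half annulus. The form $\omega$ is the Schwarz–Christoffel differential of the trapezoid, so the corner singularities cancel in $\omega/dw$. The curve is built from the square root of this quotient.

Sections 3 and 4 are not needed for the Theorem. They recover the accompanying assertions of [BDHH1]: a generically injective curve, infinitely many curves for each $\rho$, and the dodecahedral example. They also give a compatible lattice in every genus.

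The surfaces $\Sigma_\varphi$ and, up to a singular gauge transformation, the shape of the connection (1) come from [BDHH1, BDHH2]. Solving monodromy problems with circular polygons goes back to Schwarz and Klein; see [Ne, Chapter V] and [Kl]. The half annulus can be viewed as a partial grafting of a hyperbolic quadrilateral. Formula (6) is the representation formula for Legendrian curves of Kokubu, Umehara and Yamada [KUY, Corollary 3.4], implicit in [GMM]. We verify what we need of it.

## 2. Proof of the Theorem

### Step 1. Four circles

Put $\mu=2\cos\pi\theta\in(-2,0)$. We may conjugate $\rho$ in $\mathrm{SL}(2,\mathbb C)$, since this only multiplies $\Psi$ on the right by a constant. So assume that
$$D:=M_2M_1=M_3^{-1}M_4^{-1}=-\operatorname{diag}(\lambda,\lambda^{-1}),\qquad\lambda>1,$$
and define positive numbers
$$R=(1-\lambda)/\mu,\qquad c=\sqrt{\lambda+R^2}.\tag{2}$$

Both $X=M_1$ and $X=M_4^{-1}$ satisfy $\operatorname{tr}X=\operatorname{tr}DX^{-1}=\mu$. These two linear equations force $X_{11}=-\lambda/R$ and $X_{22}=1/R$. Then $\det X=1$ gives $X_{12}X_{21}=-c^2/R^2$. After a diagonal conjugation we therefore have, for some $t\ne0$,
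$$M_1=\frac1R\begin{pmatrix}-\lambda&c\\-c&1\end{pmatrix},\qquad M_4^{-1}=\frac1R\begin{pmatrix}-\lambda&ct\\-c/t&1\end{pmatrix}.\tag{3}$$
The third RSR condition reads
$$0=\operatorname{tr}M_1M_3-\operatorname{tr}M_2M_4=\operatorname{tr}\big((M_1M_4^{-1}-M_4^{-1}M_1)D^{-1}\big)=\frac{c^2}{R^2}(t-t^{-1})(\lambda-\lambda^{-1}).$$
If $t=1$, then $M_3M_2=M_4^{-1}M_1^{-1}=I$, contrary to $\operatorname{tr}M_2M_3<-2$. Hence $t=-1$.

Consider the circles
$$C_1:|\xi-c|=R,\qquad C_2:|\xi|=\lambda,\qquad C_3:|\xi+c|=R,\qquad C_4:|\xi|=1 .$$
By (2), the reflections in them are
$$s_1(\xi)=\frac{c\bar\xi-\lambda}{\bar\xi-c},\qquad s_2(\xi)=\frac{\lambda^2}{\bar\xi},\qquad s_3(\xi)=\frac{-c\bar\xi-\lambda}{\bar\xi+c},\qquad s_4(\xi)=\frac1{\bar\xi}.$$
As Möbius transformations, $M_1=s_1s_4$, $D=s_2s_4$ and $M_4^{-1}=s_3s_4$. Therefore
$$M_j\ \text{ acts as }\ s_js_{j-1}\qquad(j=1,\dots,4).\tag{4}$$

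### Step 2. Half an annulus

For $1\le r\le\lambda$, the circle $C_1$ meets $|\xi|=r$ at the two points $re^{\pm i\beta(r)}$, where
$$\cos\beta(r)=\frac{r+\lambda/r}{2c},\qquad 0<\beta(r)<\frac\pi2 .$$
Indeed $r+\lambda/r\le1+\lambda<2c$, because $4c^2-(1+\lambda)^2=R^2(4-\mu^2)>0$. Define
$$\Omega=\{re^{i\psi}:\ 1<r<\lambda,\ \ -\beta(r)<\psi<\pi-\beta(r)\}.$$
This is a Jordan domain. Its vertices, in anticlockwise order, are
$$V_1=e^{-i\beta(1)},\qquad V_2=\lambda e^{-i\beta(\lambda)},\qquad V_3=-V_2,\qquad V_4=-V_1 ,$$
and the side from $V_j$ to $V_{j+1}$ lies on $C_j$.

Let $\pi\theta_j$ be the interior angle at $V_j$. Near $V_1$, the domain lies inside $C_1$ and outside $C_4$. Near $V_2$, it lies inside both $C_1$ and $C_2$. The law of cosines gives
$$\cos\pi\theta_1=\frac{1+R^2-c^2}{2R}=\frac\mu2,\qquad \cos\pi\theta_2=-\frac{\lambda^2+R^2-c^2}{2\lambda R}=\frac\mu2 .$$
Since $\Omega$ and $-\Omega$ tile the annulus $1<|\xi|<\lambda$, the other two angles are supplementary to these. Thus
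$$\theta_1=\theta_2=\theta,\qquad\theta_3=\theta_4=1-\theta .$$

### Step 3. The Riemann map

Let $w$ map the unit disc $\mathbb D$ conformally onto $\Omega$. By Carathéodory's theorem it extends to a homeomorphism of the closures. Join the preimages of opposite vertices by hyperbolic geodesics, and move their crossing point to $0$ by an automorphism of $\mathbb D$. The four preimages now form a rectangle. After a rotation, $w(p_j)=V_j$ for all $j$, for some $\varphi\in(0,\pi/2)$. **This defines $\varphi$.**

Let $I_j$ be the open arc of the unit circle from $p_j$ to $p_{j+1}$. By Schwarz reflection, $w$ continues across $I_j$ to the exterior of the disc as $s_j(w(1/\bar z))$, and it remains locally injective. Any two of these four continuations differ by a Möbius transformation. Hence $w$ continues along every path in $S$ as a locally injective meromorphic function. The loop $\gamma_j$ leaves the disc through $I_{j-1}$ and returns through $I_j$. So (4) gives
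$$w^{\gamma_j}=s_{j-1}s_j\circ w=M_j^{-1}\circ w .$$

Next we look at the corners. Choose $G_j\in\mathrm{SL}(2,\mathbb C)$ sending $V_j$ to $0$ and the other point of $C_{j-1}\cap C_j$ to $\infty$. Near $0$, the domain $G_j(\Omega)$ is a straight sector of angle $\pi\theta_j$. So $(G_j\circ w)^{1/\theta_j}$ maps a neighbourhood of $p_j$ in $\overline{\mathbb D}$ homeomorphically onto a neighbourhood of $0$ in a closed half-plane. By reflection, it extends holomorphically across $p_j$ with a simple zero.

Fix a branch of $y$ on $\mathbb D$ and let $\omega=y^m\,dz/P$. This form continues along every path in $S$ without zeros or poles, also at $\infty$, and $\omega^\gamma=\chi(\gamma)^2\omega$.

Write $\zeta=z-p_j$, and call a function a *unit* if it is holomorphic and nonzero at $\zeta=0$. The last two paragraphs and the values of $\theta_j$ show that, near $p_j$,
$$G_j\circ w=\zeta^{\theta_j}\cdot\text{unit},\qquad \omega=\zeta^{\theta_j-1}\cdot\text{unit}\cdot d\zeta .\tag{5}$$
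In particular, **$\omega/d(G_j\circ w)$ is a unit.**

### Step 4. The frame and its monodromy

On $\mathbb D$, choose a square root and define two column vectors and a matrix:
$$u=\sqrt{\frac{\omega}{dw}}\begin{pmatrix}w\\1\end{pmatrix},\qquad v=\frac{du}{\omega},\qquad F=(v\ \ u).\tag{6}$$
Since $\det(du\ \ u)=(\omega/dw)\,dw=\omega$, we have $\det F=1$.

For $G\in\mathrm{SL}(2,\mathbb C)$ we have $d(G\circ w)=dw/(G_{21}w+G_{22})^2$. Therefore, for any constant $a\neq0$,
$$\text{replacing }(w,\omega)\text{ by }(G\circ w,\ a^2\omega)\text{ replaces }u\text{ by }\pm aGu.\tag{7}$$
A pole of $w$ can be moved to a finite value by some $G$, so (7) shows that $u$ is holomorphic there too. Thus $F$ continues holomorphically along every path in $S$.

By (5) and (7), near $p_j$ we have
$$G_ju=\begin{pmatrix}\zeta^{\theta_j}h_1\\h_2\end{pmatrix},\qquad\text{and hence}\qquad G_jv=\begin{pmatrix}h_3\\ \zeta^{1-\theta_j}h_4\end{pmatrix},\tag{8}$$
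where $h_1,h_2$ are units and $h_3,h_4$ are holomorphic at $\zeta=0$.

Step 3 and (7) give $u^{\gamma_j}=\varepsilon_j\chi(\gamma_j)M_j^{-1}u$ with $\varepsilon_j=\pm1$. The entries of $u$ are linearly independent over $\mathbb C$. So (8) shows that the matrix $\varepsilon_j\chi(\gamma_j)M_j^{-1}$ has eigenvalues $e^{2\pi i\theta_j}=\chi(\gamma_j)^2$ and $1$. Taking traces,
$$\varepsilon_j\,\chi(\gamma_j)\,\mu=\chi(\gamma_j)^2+1=\chi(\gamma_j)\,\mu .$$
As $\mu\ne0$, we get $\varepsilon_j=1$. Thus, for all $\gamma\in\Pi$,
$$u^\gamma=\chi(\gamma)\rho(\gamma)^{-1}u,\qquad v^\gamma=\chi(\gamma)^{-1}\rho(\gamma)^{-1}v.\tag{9}$$
Since $\chi=\chi^{-1}$ on $K$, it follows that
$$F^\gamma=\widehat\rho(\gamma)^{-1}F\qquad\text{for }\gamma\in K=\pi_1(\Sigma^\circ).\tag{10}$$

### Step 5. The curve

Let $A=F^{-1}dF$. It is trace-free, and $du=v\,\omega$. Hence
$$A=\begin{pmatrix}0&\omega\\ \eta&0\end{pmatrix},\qquad\text{where } dv=u\,\eta .$$
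The second row of (8) shows that $\eta$ is $\zeta^{-\theta_j}d\zeta$ times a function holomorphic at $p_j$. So the function $y^mQ\,\eta/dz$, which continues holomorphically along all paths in $S$, also extends holomorphically over each $p_j$. It is therefore fixed by each $\gamma_j$ and holomorphic on $\mathbb{CP}^1$. Hence it is a constant $\kappa$.

If $\kappa=0$, then $v$ is a constant nonzero vector, and by (9) it spans a $\rho$-invariant line. This contradicts irreducibility. So $A$ has the form (1) with $\kappa\neq0$.

In the local coordinate $\zeta^{1/n}$ at $q_j$,
$$\operatorname{ord}_{q_j}\omega=n\theta_j-1\ge0,\qquad\operatorname{ord}_{q_j}\eta=n(1-\theta_j)-1\ge0.\tag{11}$$
Thus $A$ is holomorphic on $\Sigma$. The solution $\Psi=F^{-1}$ of the linear equation $d\Psi=-A\Psi$ therefore extends holomorphically to the universal cover of $\Sigma$. By (10), $\Psi^\gamma=\Psi\,\widehat\rho(\gamma)$. If $\Gamma$ contains the image of $\widehat\rho$, then $f=\Psi\Gamma$ is a holomorphic map $\Sigma\to\mathrm{SL}(2,\mathbb C)/\Gamma$.

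It remains to exclude a torus. The right-invariant form $\Theta=-dG\,G^{-1}$ descends to $\mathrm{SL}(2,\mathbb C)/\Gamma$. It satisfies $d\Theta+\Theta\wedge\Theta=0$ and $f^*\Theta=A$. A holomorphic pull-back of $\Theta$ to a compact complex torus has constant coefficients. It is therefore closed, and so its values commute. If $f$ factored through such a torus, all values of $A$ would commute with one another.

But $\omega/\eta=\kappa^{-1}y^{2m-n}$ is not constant, because $2m>n$. So the values of $A$ span the space of off-diagonal matrices, which is not commutative. This proves the Theorem. ∎

## 3. Two complements

**Proposition 1.** *The normalization $\Sigma'$ of the curve $f(\Sigma)$ has genus at least two, and $\Sigma\to\Sigma'$ has degree at most two. If $g$ is even, then $f$ is generically injective.*

*Proof.* Since $A=f^*\Theta$, the linearly independent forms $\omega$ and $\eta$ are pulled back from holomorphic forms on $\Sigma'$. So $\Sigma'$ has genus at least two.

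The ramification index of $\Sigma\to\Sigma'$ at $q_j$ divides both $\operatorname{ord}_{q_j}\omega+1$ and $\operatorname{ord}_{q_j}\eta+1$. By (11) these are the coprime numbers $m$ and $n-m$, so the index is $1$. The function $y^{2m-n}=\kappa\,\omega/\eta$ descends to $\Sigma'$ and vanishes only at $q_1$ and $q_2$. So the fibre through $q_1$ is contained in $\{q_1,q_2\}$, and the degree is at most two.

Suppose that the degree is two and that $n=g+1$ is odd. The covering involution fixes an odd power of $y$, so it fixes $y$. As $y$ has degree two on $\Sigma$, it descends to a function of degree one on $\Sigma'$. This is impossible in positive genus. ∎

**Proposition 2.** *For each $\rho$, the conclusion of the Theorem holds for infinitely many pairwise non-isomorphic surfaces $\Sigma_\varphi$.*

*Proof.* For odd $N\ge1$, consider the Jordan domain
$$\Omega_N=\{\log r+i\psi:\ 1<r<\lambda,\ \ -\beta(r)<\psi<N\pi-\beta(r)\}.$$
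In Step 3, take for $w$ the exponential of a Riemann map onto $\Omega_N$, normalized as before. This $w$ is locally injective on $\overline{\mathbb D}$, sends $I_j$ into $C_j$, and has the same corners at the $V_j$. Steps 3–5 use nothing else. So the Theorem holds for the resulting value $\varphi_N$.

The domain $\Omega_N$ has area $N\pi\log\lambda$, and every path joining its two curved sides has length at least $(N-\frac12)\pi$. The extremal distance between these sides is therefore at least $(N-\frac12)^2\pi/(N\log\lambda)$, which tends to infinity. Hence the cross-ratio $\sin^2\varphi_N$ of the points $p_j$ takes infinitely many values.

A surface of genus at least two has finitely many automorphisms, hence finitely many cyclic quotient maps. So it is isomorphic to $\Sigma_\varphi$ for only finitely many $\varphi$. ∎

## 4. Compatible lattices

**Lemma 3.** *Let $\theta\in(\frac12,1)$ be rational, and let $\Gamma\subset\mathrm{SL}(2,\mathbb C)$ be a cocompact lattice containing $-I$. Suppose that a plane in $\mathbb H^3$ contains a regular quadrilateral with angles $\pi(1-\theta)$. Suppose also that $\Gamma/\{\pm I\}$ contains the rotations through $2\pi(1-\theta)$ about the normals to the plane at the four vertices. Then a conjugate of $\Gamma$ contains the images of $\rho$ and $\widehat\rho$ for an RSR-representation $\rho$ with parameter $\theta$.*

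*Proof.* After conjugation, the plane is the one preserved by $\mathrm{SL}(2,\mathbb R)$. Identify it with the upper half-plane. We may assume that the quadrilateral is symmetric about the imaginary axis, with two opposite sides on $|\xi|=1$ and $|\xi|=\lambda>1$. The other two sides lie on circles $|\xi\mp c|=R$ with $c>R$. The law of cosines at the vertices gives
$$1+R^2-c^2=\mu R,\qquad\lambda^2+R^2-c^2=-\mu\lambda R,$$
and these equations imply (2).

Define $M_1,M_4$ by (3) with $t=-1$. With $D=-\operatorname{diag}(\lambda,\lambda^{-1})$, put $M_2=DM_1^{-1}$ and $M_3=M_4^{-1}D^{-1}$. Then $M_4M_3M_2M_1=I$. The computations of Step 1 show that $\operatorname{tr}M_j=\mu$ and $\operatorname{tr}M_1M_3=\operatorname{tr}M_2M_4$. Moreover,
$$\operatorname{tr}M_1M_2=-\lambda-\lambda^{-1},\qquad\operatorname{tr}M_2M_3=-2-\frac{4\lambda}{R^2},\qquad\operatorname{tr}M_1M_3=-\frac{2\lambda+c^2(\lambda+\lambda^{-1})}{R^2}$$
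are all less than $-2$. The matrices $D$ and $M_1$ have no common eigenvector. So $\rho$ is RSR.

By (4), each $M_j$ acts as one of the given rotations or its inverse. Since $-I\in\Gamma$, both $\rho$ and $\widehat\rho$ take values in $\Gamma$. ∎

**The dodecahedral lattice** ([BDHH1, Theorem 2.7]). Let $\Gamma$ be the preimage in $\mathrm{SL}(2,\mathbb C)$ of the orientation-preserving symmetry group of the tiling $\{5,3,4\}$ by right-angled regular dodecahedra.

The plane of a face is tiled by right-angled regular pentagons. The centres of the four pentagons at a vertex form a regular quadrilateral with angles $2\pi/5$. The rotations of order five about the normals at these centres are symmetries of the tiling. So Lemma 3 applies with $\theta=3/5$. By the Theorem and Proposition 1, *there is a generically injective holomorphic map from a surface of genus $4$ to $\mathrm{SL}(2,\mathbb C)/\Gamma$.*

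**Every genus.** We use Andreev's theorem [RHD] for triangular prisms. It says that a compact hyperbolic triangular prism with prescribed dihedral angles in $(0,\pi/2]$ exists if:

* the three angles at each vertex have sum greater than $\pi$;
* the angles at the three lateral edges have sum less than $\pi$;
* the other six angles are not all $\pi/2$.

Let $n=g+1\ge3$. Give the lateral edges the angles $\pi/2$, $\pi/4$ and $\pi/(2n)$. Give the top edge opposite the last of these the angle $\pi/3$, and give all other edges the angle $\pi/2$. The three conditions hold. By Poincaré's polyhedron theorem, the reflections in the faces generate a discrete cocompact group. Let $\Gamma_g\subset\mathrm{SL}(2,\mathbb C)$ be the preimage of its orientation-preserving subgroup.

The base of the prism is orthogonal to the lateral edges and has angles $\pi/2$, $\pi/4$, $\pi/(2n)$. Its eight images around the vertex of angle $\pi/4$ form a regular quadrilateral with angles $\pi/n$. The rotations through $2\pi/n$ about the normals at its vertices belong to the group. So Lemma 3 applies with $\theta=1-1/n$, and *the hypotheses of the Theorem can be met in every genus $g\ge2$.*

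For $g=2$, the forms $\omega$ and $\eta$ have no common zero, by (1) and (11). So in this case we obtain a generically injective holomorphic immersion of a surface of genus two into $\mathrm{SL}(2,\mathbb C)/\Gamma_2$.
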